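\documentclass[11pt,onecolumn]{IEEEtran}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}

\begin{document}

\title{A Short Derivation of the Bit Error Probability of Impulse Radio UWB Systems with Pulse-Based Polarity Randomization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper, a short and self-contained proof is given for the Gaussian bit error probability formula of Gezici, Kobayashi, Poor and Molisch for Rake reception of time-hopping impulse radio with random pulse polarities. The known derivation treats inter-frame interference, multiple-access interference and noise separately, and relies on a central limit theorem for dependent sequences. Here the interference between two pulses of the desired user is assigned to the later pulse. Apart from two boundary terms, the whole disturbance then becomes one sum in which every summand carries a fresh random sign. A single variance calculation and a one-step recursion for the characteristic function give the formula for all delays, channel lengths and combining weights. The proof also shows that the interference and noise terms are asymptotically independent. The many-user form of the formula is proved when the numbers of users and of pulses per symbol both grow, at any relative rate, and an example shows that the number of pulses cannot be held fixed.
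\end{abstract}

\section{Introduction}

Impulse radio (IR) is a standard way of building an ultra-wideband (UWB) link. Each bit is spread over $N_f$ short pulses, one per frame, and a time-hopping (TH) code places each pulse in one of the $N_c$ chips of its frame \cite{WS}. With pulse-based polarity randomization, every pulse is also multiplied by a random sign known to the receiver \cite{FP}. On a multipath channel, the output of a Rake receiver is disturbed by inter-frame interference (IFI) from the other pulses of the desired user, by multiple-access interference (MAI), and by thermal noise.

Gezici, Kobayashi, Poor and Molisch \cite{GKPM} found the Gaussian limits of these disturbances for large $N_f$. Their main result is the ensuing closed-form bit error probability (BEP), valid for any combining weights and for synchronous or asynchronous users. The derivation has six parts: noise, IFI on short channels, IFI on long channels, synchronous MAI, asynchronous MAI, and many users. Four of them rest on the central limit theorem (CLT) for finitely dependent sequences, which goes back to Hoeffding and Robbins \cite{HR}. The IFI terms of different frames are correlated, so their covariances must also be calculated and summed.

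The extensions to several pulse shapes \cite{GSKP} and to timing jitter \cite{GMPK} take the same route, for delay spreads of at most one frame. They state the variances through a cross-correlation function, as we do below. In \cite{FP}, a CLT is applied to the total interference of two users on a channel with one echo. Related studies concern the TH-UWB correlation receiver \cite{FH} and linear multiuser receivers for CDMA \cite{ZCT}. One could also quote a general theorem on dependent arrays, such as \cite{Janson}, but this moves the limit argument into the citation and leaves the covariances to be found.

In this paper, we obtain the result of \cite{GKPM} from one identity and one recursion. The identity groups all three disturbances by the pulses of the desired user, so that each group is multiplied by a sign that has not appeared before. The groups are therefore uncorrelated, and their variance is found by asking whether a given chip is occupied. Averaging over the newest sign gives the recursion. There are no separate cases, and no CLT is quoted in the proof. Since the total disturbance is treated directly, we also obtain the joint normality that is needed to add the variances in the BEP; only the marginal limits are derived in \cite{GKPM}.

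Both devices are classical in probability. Writing a dependent sum as a martingale plus boundary terms is Gordin's method \cite{Gordin}, and martingale approximation also underlies \cite{Janson}. Following the characteristic function of a martingale one step at a time goes back to L\'evy and Billingsley \cite{Bill}. Our contribution is the observation that, for this receiver, the martingale is explicit, absorbs all three disturbances, and has a limit that can be found in a few lines.

Section II fixes the model. Section III proves the BEP formula and specializes it to synchronous and asynchronous systems. Section IV gives the example on many users, and Section V concludes. The two lemmas are proved in the Appendix.

\section{Signal Model}

We use the model of \cite{GKPM}, with time measured in chips ($T_c=1$). Lemma and equation numbers from that paper refer to its arXiv version. There are $N_u$ users, and the processing gain is $N=N_cN_f$. The $j$th pulse of user $k$ has position and sign
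\begin{equation}
p_j^{(k)}=jN_c+c_j^{(k)},\qquad
\xi_j^{(k)}=d_j^{(k)}\,b^{(k)}_{\lfloor j/N_f\rfloor},\qquad j\in\mathbb{Z}.
\end{equation}
The TH codes $c_j^{(k)}$ are uniform on $\{0,\ldots,N_c-1\}$, the polarity codes $d_j^{(k)}$ are uniform on $\{\pm1\}$, and all of them are independent. The $b_i^{(k)}\in\{\pm1\}$ are the data bits. Whatever the data, the $\xi_j^{(k)}$ are again independent uniform signs, independent of the TH codes.

The received pulse $w$ has unit energy and lasts one chip, say $[0,1]$. Its autocorrelation is $R(x)=\int w(t-x)w(t)\,dt$. User $k$ has bit energy $E_k$, real channel taps $\alpha_1^{(k)},\ldots,\alpha_L^{(k)}$, and delay $\tau_k$ with fractional part $\epsilon_k\in[0,1)$. User $1$ is the desired user, $\tau_1=0$, and the Rake weights are $\boldsymbol\beta=[\beta_1,\ldots,\beta_L]$. With
\[
u^{(k)}(t)=\sum_{l=1}^L\alpha_l^{(k)}w(t-l+1),\qquad
v(t)=\sum_{l=1}^L\beta_l\,w(t-l+1),
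\]
the received signal and the Rake output for the bit $b=b_0^{(1)}$ are
\begin{align}
r(t)&=\sum_{k=1}^{N_u}\sqrt{\frac{E_k}{N_f}}\sum_{j}\xi_j^{(k)}u^{(k)}\big(t-p_j^{(k)}-\tau_k\big)+\sigma_n n(t),\\
y&=\sum_{m=0}^{N_f-1}d_m^{(1)}\int r(t)\,v\big(t-p_m^{(1)}\big)\,dt.
\end{align}
Here $n(t)$ is white Gaussian noise of unit spectral density, independent of the codes. The decision is the sign of $y$, with any rule for ties. Data, delays, taps and weights are held fixed unless we say that they are averaged. We abbreviate $\xi_j^{(1)}$, $p_j^{(1)}$ and $c_j^{(1)}$ to $\xi_j$, $p_j$ and $c_j$.

Set taps and weights with indices outside $1,\ldots,L$ equal to zero, and define
\[
\phi_k(x)=\int u^{(k)}(t-x)v(t)\,dt,\qquad
\rho_k(q)=\sum_l\alpha_l^{(k)}\beta_{l+q},\qquad
\psi(q)=\rho_1(q)+\rho_1(-q),
\]
where $q$ always denotes an integer. Then $\phi_k(x)=\sum_{l,l'}\alpha_l^{(k)}\beta_{l'}R(x+l-l')$. Since $R$ is even and vanishes outside $(-1,1)$,
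\begin{equation}\label{eq:phi}
\phi_k(q+\epsilon)=R(\epsilon)\rho_k(q)+R(1-\epsilon)\rho_k(q+1),\qquad 0\le\epsilon<1.
\end{equation}
In particular, $\phi_k(q)=\rho_k(q)$, and $\phi_k(x)=0$ for $|x|\ge L$.

\section{Performance Analysis}

Because $b\,d_m^{(1)}=\xi_m$ for $0\le m<N_f$, the output satisfies
\begin{equation}\label{eq:out}
by=\mu+Z,\qquad \mu=\sqrt{E_1N_f}\,\rho_1(0),\qquad
Z=b\Big(\hat a+\sum_{k=2}^{N_u}a^{(k)}+n\Big),
\end{equation}
where the IFI $\hat a$, the MAI $a^{(k)}$ and the output noise $n$ are given by
\begin{align}
b\,\hat a&=\sqrt{\frac{E_1}{N_f}}\sum_{m=0}^{N_f-1}\xi_m\sum_{j\ne m}\xi_j\,\rho_1(p_j-p_m),\label{eq:ifi}\\
b\,a^{(k)}&=\sqrt{\frac{E_k}{N_f}}\sum_{m=0}^{N_f-1}\xi_m\sum_{j}\xi_j^{(k)}\phi_k\big(p_j^{(k)}+\tau_k-p_m\big),\label{eq:mai}\\
b\,n&=\sigma_n\sum_{m=0}^{N_f-1}\xi_m\nu_m,\qquad \nu_m=\int v(t-p_m)\,n(t)\,dt.
\end{align}
We will show that $Z$ is approximately Gaussian with variance
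\begin{equation}\label{eq:var}
\sigma^2=\frac{E_1}{N_c^2}\,\sigma_{IFI}^2+\frac1{N_c}\sum_{k=2}^{N_u}E_k\,\sigma_{MAI,k}^2(\epsilon_k)+N_f\sigma_n^2\|\boldsymbol\beta\|^2,
\end{equation}
where
\begin{equation}\label{eq:parts}
\sigma_{IFI}^2=\sum_{q\ge1}\min\{q,N_c\}\,\psi(q)^2,\qquad
\sigma_{MAI,k}^2(\epsilon)=\sum_{q}\phi_k(q+\epsilon)^2.
\end{equation}

These are the quantities of \cite{GKPM}. Splitting the first sum into $q<N_c$ and $q\ge N_c$ gives $\sigma_{IFI,1}^2+N_c\sigma_{IFI,2}^2$, as defined in (19) and (20) there. By (\ref{eq:phi}), the $j$th squares in the two sums of (24) there are $\phi_k(j-L+\epsilon)^2$ and $\phi_k(L-1-j+\epsilon)^2$, for $0\le j<L$. Together they make up the second sum in (\ref{eq:parts}).

Two pulses $j<m$ of user $1$ interfere in both directions, and both terms contain the same product $\xi_j\xi_m$. We assign both to the later pulse, and put
\begin{equation}\label{eq:W}
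W_m=\sqrt{E_1}\sum_{j<m}\xi_j\,\psi(p_m-p_j)
+\sum_{k=2}^{N_u}\sqrt{E_k}\sum_j\xi_j^{(k)}\phi_k\big(p_j^{(k)}+\tau_k-p_m\big)
+\sqrt{N_f}\,\sigma_n\nu_m .
\end{equation}
The first lemma collects the properties of this grouping.

\begin{lemma}\label{lem:group}
With $K=\sum_{q\ge1}q\,|\rho_1(q)|$,
\begin{equation}\label{eq:group}
\bigg|Z-\frac1{\sqrt{N_f}}\sum_{m=0}^{N_f-1}\xi_mW_m\bigg|\le 2K\sqrt{\frac{E_1}{N_f}}\,.
\end{equation}
Moreover, for every $m$:
\begin{itemize}
\item[(i)] $\xi_m$ is a uniform sign, independent of the family consisting of $W_m$ and all $(\xi_j,W_j)$ with $j<m$;
\item[(ii)] $W_m$ is independent of the family $\{(\xi_j,W_j):j\le m-2L\}$;
\item[(iii)] $\E W_m^2=\sigma^2$ and $\E|W_m|^3\le 2N_c\sigma^3$.
\end{itemize}
\end{lemma}

\textit{Proof:} See Appendix \ref{app:group}.

These three properties alone force a Gaussian limit.

\begin{lemma}\label{lem:cf}
Suppose that (i)--(iii) hold with $\sigma>0$, and let $S=(\sigma\sqrt{N_f})^{-1}\sum_{m=0}^{N_f-1}\xi_mW_m$. For real $\theta$ with $\theta^2\le4N_f$,
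\begin{equation}\label{eq:cf}
\bigg|\E e^{i\theta S}-\Big(1-\frac{\theta^2}{2N_f}\Big)^{N_f}\bigg|\le\frac{4LN_c|\theta|^3}{\sqrt{N_f}}\,.
\end{equation}
\end{lemma}

\textit{Proof:} See Appendix \ref{app:cf}.

Let $\Phi$ be the standard normal distribution function, and let $Q=1-\Phi$. We use L\'evy's continuity theorem in the following form: if characteristic functions converge pointwise to $e^{-\theta^2/2}$, then the distribution functions converge uniformly to $\Phi$.

\begin{theorem}\label{thm:main}
Fix $N_c$ and $L$. There are numbers $\delta(N_f)$, tending to zero as $N_f\to\infty$, such that for all values of the other parameters with $\sigma>0$,
\begin{equation}\label{eq:kol}
\sup_x\big|\Prob(Z\le\sigma x)-\Phi(x)\big|\le\delta(N_f)+\eta,\qquad
\eta=\frac K\sigma\sqrt{\frac{E_1}{N_f}}\,.
\end{equation}
Consequently, the BEP differs by at most $\delta(N_f)+\eta$ from
\begin{equation}\label{eq:bep}
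Q\Big(\frac\mu\sigma\Big)=Q\left(\frac{\sqrt{E_1}\sum_{l=1}^L\alpha_l^{(1)}\beta_l}
{\sqrt{\frac{E_1}{N_cN}\sigma_{IFI}^2+\frac1N\sum_{k=2}^{N_u}E_k\sigma_{MAI,k}^2(\epsilon_k)+\sigma_n^2\|\boldsymbol\beta\|^2}}\right).
\end{equation}
\end{theorem}

\textit{Proof:} Let $\delta(N_f)$ be the supremum of $|\Prob(S\le x)-\Phi(x)|$ over $x$ and the other parameters. However these parameters are chosen for each $N_f$, (\ref{eq:cf}) gives $\E e^{i\theta S}\to e^{-\theta^2/2}$. Apply the continuity theorem to choices that attain at least half the supremum; this gives $\delta(N_f)\to0$. By (\ref{eq:group}), $|Z/\sigma-S|\le2\eta$, and (\ref{eq:kol}) follows because $\Phi'\le1/2$. Since $\Phi$ is continuous, the same bound holds for $\Prob(Z<\sigma x)$. The BEP lies between $\Prob(Z<-\mu)$ and $\Prob(Z\le-\mu)$, which proves the last assertion. $\square$

Expression (\ref{eq:bep}) is the formula (25) of \cite{GKPM}. The boundary error $\eta$ is $O(N_f^{-1/2})$ when the other parameters are fixed, since $\sigma$ is nondecreasing in $N_f$. If $\sigma_{IFI}>0$, then $\eta\le KN_c/(\sigma_{IFI}\sqrt{N_f})$ for all energies, noise levels and numbers of users. Thus the theorem also covers scalings in which IFI, MAI and noise remain comparable. It bounds the absolute error, and makes no claim about relative accuracy at very small error rates.

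The separate limits in Lemmas 3.1--3.4 of \cite{GKPM}, and the noise limit in its Appendix A, are the marginals of the following statement.

\begin{corollary}\label{cor:joint}
Let $N_f\to\infty$. The data and the integer parts of the delays may vary, and the other parameters are fixed. Then $(\hat a,a^{(2)},\ldots,a^{(N_u)},n/\sqrt{N_f})$ converges in distribution to a vector of independent zero-mean Gaussian variables. The limiting variance is $E_1\sigma_{IFI}^2/N_c^2$ for $\hat a$, $E_k\sigma_{MAI,k}^2(\epsilon_k)/N_c$ for $a^{(k)}$, and $\sigma_n^2\|\boldsymbol\beta\|^2$ for $n/\sqrt{N_f}$.
\end{corollary}

\textit{Proof:} The proofs do not use the signs of the amplitudes $\sqrt{E_k}$ and $\sigma_n$. Up to the sign $b$, the combination $\lambda_1\hat a+\sum_{k\ge2}\lambda_ka^{(k)}+\lambda_0n/\sqrt{N_f}$ is the variable $Z$ of a system with amplitudes $\lambda_k\sqrt{E_k}$ and $\lambda_0\sigma_n/\sqrt{N_f}$. Its $\sigma^2$ is the sum of the stated variances weighted by the $\lambda_k^2$, and does not depend on $N_f$. The combination converges to $\mathcal N(0,\sigma^2)$, by (\ref{eq:kol}) if $\sigma>0$, and by (\ref{eq:group}) and (iii) if $\sigma=0$. Convergence of all linear combinations implies joint convergence (Cram\'er--Wold). $\square$

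\subsection{Symbol-Synchronous and Chip-Synchronous Cases}

In both cases all delays are integers, so $\epsilon_k=0$ and $\sigma_{MAI,k}^2(0)=\sum_q\rho_k(q)^2$. Then (\ref{eq:bep}) becomes the formula (18) of \cite{GKPM}. Neither (\ref{eq:bep}) nor its error bound involves the data or the integer parts of the delays. These may therefore be random, and the two cases share the same formula.

\subsection{Asynchronous Case}

Let $\tau_2,\ldots,\tau_{N_u}$ be independent and uniform on $[0,N)$, and independent of the codes and the noise. Their fractional parts are independent and uniform on $[0,1)$. Suppose that $\sigma>0$ almost surely, as is the case when $\sigma_n>0$ and $\boldsymbol\beta\ne\mathbf0$. Averaging the theorem over the delays, we find that the BEP $P_e$ satisfies
\begin{equation}\label{eq:avg}
\bigg|P_e-\int_{[0,1)^{N_u-1}}Q\Big(\frac\mu\sigma\Big)\,d\epsilon_2\cdots d\epsilon_{N_u}\bigg|\le\delta(N_f)+\E\min\{1,\eta\}.
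\end{equation}
For fixed parameters the right side tends to zero by dominated convergence. This is the formula (26) of \cite{GKPM}.

For many users, the integral can be removed. Suppose that the interferers have a common energy $E>0$ and common taps, and let $V=\int_0^1\sigma_{MAI,2}^2(\epsilon)\,d\epsilon$. We assume $V>0$, since otherwise there is no MAI. Let $\bar\sigma^2$ be (\ref{eq:var}) with every $\sigma_{MAI,k}^2(\epsilon_k)$ replaced by $V$.

\begin{corollary}\label{cor:many}
Let $N_f\to\infty$ and $N_u\to\infty$, at any relative rate, with the other parameters fixed. Then
\begin{equation}\label{eq:many}
\frac1{\sqrt{N_u-1}}\sum_{k=2}^{N_u}a^{(k)}\longrightarrow\mathcal N\Big(0,\frac{EV}{N_c}\Big)
\quad\text{in distribution},\qquad P_e-Q\Big(\frac{\mu}{\bar\sigma}\Big)\longrightarrow0.
\end{equation}
The second limit remains valid if $E_1$, $E$ and $\sigma_n$ vary, provided that $K^2E_1/(N_f\bar\sigma^2)\to0$.
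\end{corollary}

\textit{Proof:} By the weak law of large numbers,
\[
\Big|\frac{\sigma^2}{\bar\sigma^2}-1\Big|\le\bigg|\frac1{(N_u-1)V}\sum_{k=2}^{N_u}\sigma_{MAI,k}^2(\epsilon_k)-1\bigg|\longrightarrow0
\]
in probability. Hence $\sigma>0$ with probability tending to one, and $\eta\to0$ in probability. Averaging (\ref{eq:kol}) over the delays gives $Z/\sigma\to\mathcal N(0,1)$, and so $Z/\bar\sigma\to\mathcal N(0,1)$ by Slutsky's lemma. The distribution functions converge uniformly, which gives the second limit. The case $E_1=\sigma_n=0$ gives the first. $\square$

This is Lemma 3.5 and the formula (29) of \cite{GKPM}, in the regime of large $N_f$ and $N_u$ for which that formula is stated. The same proof applies when the interferers have i.i.d.\ tap vectors with finite second moments, independent of everything else, if $V$ is also averaged over the taps.

\subsection{Rake Structures, Fading and AWGN Channels}

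The weights are arbitrary, so all-Rake, selective-Rake and partial-Rake receivers are included with any combining rule. Since $\delta(N_f)$ does not depend on the taps or the weights, the theorem can be averaged over fading exactly as in (\ref{eq:avg}).

For an additive white Gaussian noise (AWGN) channel, take $L=1$ and $\alpha_1^{(k)}=\beta_1=1$. Then $K=\sigma_{IFI}=0$ and $\sigma_{MAI,k}^2(\epsilon)=R(\epsilon)^2+R(1-\epsilon)^2$. The MAI factor is thus $1$ for synchronous users and $V=2\int_0^1R(\epsilon)^2d\epsilon$ for many asynchronous users, as in \cite{GKPM}.

\section{An Example with Few Pulses per Symbol}

The statement of Lemma 3.5 in \cite{GKPM} mentions only $N_u\to\infty$, and its proof treats the $a^{(k)}$ as independent. They are independent only conditionally on the codes of user $1$. This effect is familiar in direct-sequence CDMA \cite{ML}. We show that, because of it, the lemma is false if it is read with $N_f$ fixed.

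Take an asynchronous AWGN system with $N_c=1$, $N_f=2$ and a rectangular pulse, so that $R(x)=1-|x|$ for $|x|\le1$. By (\ref{eq:mai}), $b\,a^{(k)}/\sqrt{E/2}$ is a sum of three independent signs of user $k$, with coefficients
\[
\xi_0\epsilon_k,\qquad \xi_0(1-\epsilon_k)+\xi_1\epsilon_k,\qquad \xi_1(1-\epsilon_k).
\]
Given $\xi_0$ and $\xi_1$, the $a^{(k)}$ are therefore i.i.d.\ with mean zero and variance
\[
E\int_0^1\big[\epsilon^2+(1-\epsilon)^2+\xi_0\xi_1\epsilon(1-\epsilon)\big]\,d\epsilon
=E\Big(\frac23+\frac{\xi_0\xi_1}6\Big).
\]
By the ordinary CLT for i.i.d.\ variables, $\sum_{k\ge2}a^{(k)}/\sqrt{N_u-1}$ converges to the equal mixture of $\mathcal N(0,E/2)$ and $\mathcal N(0,5E/6)$. This mixture has fourth moment $17E^2/12$, whereas a Gaussian law with the same variance has $16E^2/12$. Thus the condition $N_f\to\infty$ in Corollary \ref{cor:many} cannot be dropped.

\section{Conclusion}

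The Gaussian BEP formula for polarity-randomized impulse radio has been derived by assigning every interference and noise term to one pulse of the desired user. One occupancy calculation gives all the variances, and one recursion gives the limit. The synchronous, asynchronous and many-user formulas follow from the same theorem, as does the asymptotic independence of IFI, MAI and noise.

\appendix

\subsection{Proof of Lemma \ref{lem:group}}\label{app:group}

\textit{Grouping.} For $m<j$, let $g(m,j)=\xi_m\xi_j\rho_1(p_j-p_m)$. This term occurs in (\ref{eq:ifi}) when $0\le m<N_f$, and in the grouped sum when $0\le j<N_f$. All other terms of $Z$ and of the grouped sum agree. Hence
\[
Z-\frac1{\sqrt{N_f}}\sum_{m=0}^{N_f-1}\xi_mW_m=\sqrt{\frac{E_1}{N_f}}\,(B_{N_f}-B_0),\qquad
B_r=\sum_{m<r\le j}g(m,j).
\]
A pair in $B_r$ with $p_j-p_m=q$ has $rN_c-q\le p_m<rN_c$. Pulse positions are distinct integers, so there are at most $q$ such pairs. Thus $|B_r|\le K$, which proves (\ref{eq:group}).

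\textit{Independence.} No $W_j$ with $j\le m$ involves $\xi_m$, which gives (i). Next, $\phi_k$ and $\psi$ vanish outside $(-L,L)$, and two TH codes differ by at most $N_c-1$. So the codes of frame $j$ of any user $k$, including $k=1$, can enter $(\xi_m,W_m)$ only if
\[
|(j-m)N_c+\tau_k|<L+N_c-1\le LN_c .
\]
The noise enters only on $[mN_c,(m+L)N_c]$. Pairs whose indices differ by at least $2L$ therefore use disjoint sets of codes and disjoint intervals of noise, which gives (ii).

\textit{Moments.} Condition on all TH codes. By (\ref{eq:W}), $W_m$ is then a linear combination of independent signs plus an independent zero-mean Gaussian variable. Its conditional variance is
\[
U=E_1\sum_{q\ge1}\psi(q)^2I_q+\sum_{k=2}^{N_u}E_k\sum_q\phi_k(q+\tau_k)^2I_q^{(k)}+N_f\sigma_n^2\|\boldsymbol\beta\|^2 .
\]
Here $I_q$ indicates that some $p_j$ equals $p_m-q$, and $I_q^{(k)}$ indicates that some $p_j^{(k)}$ equals $p_m+q$. A user occupies any given chip with probability $1/N_c$, so $\E I_q^{(k)}=1/N_c$. For $I_q=1$, the chip $p_m-q$ must also lie in an earlier frame, that is, $c_m<q$. Since the code of that frame is independent of $c_m$,
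\[
\E I_q=\frac{\min\{q,N_c\}}{N_c}\cdot\frac1{N_c}\,.
\]
Comparing with (\ref{eq:var}) and (\ref{eq:parts}), we get $\E W_m^2=\E U=\sigma^2$.

Every indicator has mean at least $N_c^{-2}$, so $U\le N_c^2\sigma^2$. Each independent term of $W_m$ is symmetric and has fourth moment at most three times its squared variance. Expanding the fourth power therefore gives $\E W_m^4\le3\,\E U^2\le3N_c^2\sigma^4$. By the Cauchy--Schwarz inequality, $\E|W_m|^3\le(\E W_m^2\,\E W_m^4)^{1/2}\le2N_c\sigma^3$. $\square$

\subsection{Proof of Lemma \ref{lem:cf}}\label{app:cf}

Rescale so that $\sigma=1$, and write $D=2L$, $\gamma=2N_c$ and $h=\theta/\sqrt{N_f}$. Let $T_m=\sum_{0\le j<m}\xi_jW_j$, with $T_m=0$ for $m\le0$, and let $f_m=\E e^{ihT_m}$. By (i), averaging over $\xi_m$ gives
\[
f_{m+1}=\E\big[e^{ihT_m}\cos(hW_m)\big],\qquad 0\le m<N_f.
\]
Since $|\cos x-1+x^2/2|\le|x|^3/6$,
\begin{equation}\label{eq:step}
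\Big|f_{m+1}-\Big(1-\frac{h^2}2\Big)f_m\Big|\le\frac{h^2}2\Big|\E\big[e^{ihT_m}(W_m^2-1)\big]\Big|+\frac{\gamma|h|^3}6 .
\end{equation}
By (ii) and (iii), the expectation on the right would vanish if $T_m$ were replaced by $T_{m-D+1}$. This replacement removes at most $D-1$ summands, and each changes the exponential by at most $|hW_j|$. By H\"older's inequality, $\E[|W_j|(W_m^2+1)]\le\gamma+1\le2\gamma$. The expectation therefore has modulus at most $2(D-1)\gamma|h|$, and the right side of (\ref{eq:step}) is at most $D\gamma|h|^3$.

Finally, $f_0=1$ and $|1-h^2/2|\le1$. Iterating (\ref{eq:step}) over the $N_f$ steps gives
\[
\big|f_{N_f}-(1-h^2/2)^{N_f}\big|\le N_fD\gamma|h|^3,
\]
which is (\ref{eq:cf}). $\square$

\end{document}
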